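\documentclass[11pt]{article}

\usepackage{mathpazo}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathsf{Poisson}}
\newcommand{\Bino}{\mathsf{Binomial}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Short}{\Lambda_{\mathsf{short}}}
\newcommand{\Long}{\Lambda_{\mathsf{long}}}

\begin{document}

\title{{\bf Optimal and Near-Optimal Monotone Contention Resolution \\ for General Matchings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be a point of the matching polytope of a graph, scaled by a factor $b \in (0,1]$, and let $R$ contain each edge $e$ independently with probability $x_e$. A contention resolution scheme selects a matching inside $R$. It is monotone if enlarging $R$ never helps an edge that is already present, which is the property used in submodular maximization. We study $\kappa(b)$, the best value of
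\[
\min_e \ \Pr[\, e \mbox{ is selected} \mid e \in R \,]
\]
that monotone schemes can guarantee in all graphs.

For bipartite graphs, Bruggmann and Zenklusen found the optimal value $\beta(b)$, where $\beta(1) = 0.4762\ldots$. For general graphs they proved $\kappa(1) \geq 0.4326$, leaving open whether odd cycles make the problem harder. We show that the answer depends on $b$. For every $b \leq 4/5$ we give an optimal scheme, and $\kappa(b) = \beta(b)$. For $b$ close to $1$ we prove that $\kappa(b) < \beta(b)$. The difference is never more than $0.006$, so $\kappa(1) > 0.47$. Our schemes build on the local distribution schemes of Guruganesh and Lee, which we use to make large edges pay for the odd set constraints.
\end{abstract}

\section{Introduction}
We study monotone rules for selecting a matching from a random set of edges. Let $G = (V,E)$ be a graph, with parallel edges allowed but no loops. Its matching polytope $P_G$ is the convex hull of the incidence vectors of its matchings. By Edmonds' theorem~\cite{Edm65}, a vector $y \geq 0$ lies in $P_G$ exactly when its total is at most $1$ on the edges at each vertex, and at most $(|S|-1)/2$ on the edges inside each odd set $S \subseteq V$. For $x \in [0,1]^E$, let $R(x)$ be the random set that contains each $e \in E$ independently with probability $x_e$. We discard edges with $x_e = 0$.

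A {\em contention resolution scheme} (CR scheme) for $x$ is a randomized map $\pi$ that sends each $A \subseteq E$ to a matching $\pi(A) \subseteq A$. It is {\em $c$-balanced} if $\Pr[e \in \pi(R(x))] \geq c x_e$ for all $e \in E$. It is {\em monotone} if
\[
\Pr[e \in \pi(A)] \geq \Pr[e \in \pi(A')] \qquad \mbox{whenever } e \in A \subseteq A'.
\]
For $b \in (0,1]$, let $\kappa(b)$ be the supremum of all $c$ such that, for every graph $G$, every $x \in b P_G$ has a monotone $c$-balanced CR scheme.

Bruggmann and Zenklusen~\cite{BZ22} proved that the corresponding quantity for bipartite graphs is exactly
\[
\beta(b) := \E\bigg[ \frac{1}{1 + \max(Y_1, Y_2)} \bigg], \qquad Y_1, Y_2 \sim \Poi(b) \mbox{ independent}.
\]
In particular $\kappa(b) \leq \beta(b)$, and $\beta(1) = 0.4762\ldots$. For general graphs they proved $\kappa(b) \geq (1 - \ee^{-2b})/(2b)$ and $\kappa(1) \geq 0.4326$. To our knowledge these bounds have not been improved, and $\kappa(b)$ was not known for any $b$. Our first theorem determines it on most of the range.\footnote{The schemes in Theorems~\ref{thm:exact} and~\ref{thm:full} only need $x$ to have total at most $b$ at each vertex. They do not use the odd set constraints on $x$.}

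\begin{thm}
\label{thm:exact}
Let $0 < b \leq 4/5$. For every graph $G$ and every $x \in bP_G$, there is a monotone $\beta(b)$-balanced CR scheme. Hence
\[
\kappa(b) = \beta(b).
\]
\end{thm}

A variant of the same scheme is almost optimal for the remaining values of $b$.

\begin{thm}
\label{thm:full}
Let $0 < b \leq 1$. For every graph $G$ and every $x \in bP_G$, there is a monotone $(\beta(b) - 0.006)$-balanced CR scheme. In particular,
\[
\kappa(1) > 0.47.
\]
\end{thm}

Our last theorem shows that some loss is necessary, so general graphs are strictly harder than bipartite graphs.

\begin{thm}
\label{thm:separation}
There is $b_1 < 1$ such that for every $b \in [b_1, 1]$,
\[
\kappa(b) < \beta(b).
\]
This holds even if only simple graphs are considered.
\end{thm}

We do not determine the exact value of $\kappa(b)$ for $b > 4/5$.

\subsection{Applications and Related Work.}

\paragraph*{Monotone Schemes and Submodular Maximization.}
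Chekuri et al.~\cite{CVZ14} introduced CR schemes to round fractional solutions of submodular maximization problems. They proved that if $\pi$ is monotone and $c$-balanced, then $\E[f(\pi(R(x)))] \geq c \cdot \E[f(R(x))]$ for every nonnegative monotone submodular $f$. They also proved that monotone schemes for two constraints, with balance $c_1$ and $c_2$, combine into a monotone scheme for their intersection with balance $c_1 c_2$. Both results rely on the monotonicity of the schemes. The parameter $b$ trades the value of the fractional solution against the loss in rounding, and one typically takes $b < 1$ when several constraints are combined. By Theorem~\ref{thm:exact}, every guarantee obtained in this way for a bipartite matching constraint with $b \leq 4/5$ holds unchanged for a general matching constraint.

Optimal monotone schemes are known for few constraints. Examples are matroids~\cite{CVZ14}, uniform matroids of a given size and rank~\cite{KS21}, and bipartite matchings~\cite{BZ22}.

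\paragraph*{Correlation Gap and Schemes without Monotonicity.}
If monotonicity is dropped, the optimal balance for $b = 1$ equals the correlation gap~\cite{CVZ14}. For matchings it is at most $0.544\ldots$, by the work of Karp and Sipser~\cite{KS81}. Guruganesh and Lee~\cite{GL17} proved lower bounds of $0.4481$ for bipartite graphs and $0.4323$ for general graphs. Later, Nuti and Vondr\'ak~\cite{NV23} obtained $0.509$ for bipartite graphs, and reached the Karp--Sipser bound in simple graphs as $\|x\|_\infty \to 0$. MacRury et al.~\cite{MMG23} obtained $0.474$ for general graphs with a scheme that works online in random order. See~\cite{ANN26, MNV26} for recent work on online schemes. The bounds quoted in this paragraph do not come with monotonicity, so they do not bound $\kappa(1)$ from below. Conversely, Theorem~\ref{thm:full} does not improve the known bounds on the correlation gap.

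\paragraph*{Local Distribution Schemes.}
We use two ideas of Guruganesh and Lee~\cite{GL17}. The first is to let each vertex divide its mass evenly among its sampled edges, which leads to the quantity $1/\max(\deg u, \deg v)$. The second is that an edge with large $x_e$ receives more than it needs, and can give the surplus to adjacent small edges. In their paper the mass is a dual solution, and the transfer is an accounting device for unweighted bipartite graphs.

Bruggmann and Zenklusen~\cite{BZ22} used the same degree ratio as a primal solution. We take three tools from them: describing a scheme by its marginals, replacing edges by Poisson numbers of copies, and proving upper bounds by symmetrization. What we add is a local and monotone way to satisfy the odd set constraints, in which the second idea of~\cite{GL17} decides which edges bear the cost.

\subsection{Organization}
Section~\ref{sec:techniques} defines the scheme and proves that it is monotone and feasible. We analyze its balance for $b \leq 4/5$ in Section~\ref{sec:scaled} and for all $b \leq 1$ in Section~\ref{sec:full}. Section~\ref{sec:complete} contains the upper bounds.

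\section{Techniques for General Graphs}
\label{sec:techniques}
Fix $G$, $b \leq 1$ and $x \in bP_G$. For distinct $u, v \in V$, let $x_{uv}$ be the total of $x$ over the edges joining $u$ and $v$. Then $\sum_v x_{uv} \leq b$ for each $u$. We write $t_+ := \max(t, 0)$ and $t_+^2 := (t_+)^2$.

We work in the following framework from~\cite{BZ22}. Given $A \subseteq E$, replace each $e \in A$ independently by a random number of parallel {\em copies}. This number is $k \geq 1$ with probability $\ee^{-x_e} x_e^{k-1}/k!$, and is $0$ otherwise. Call the resulting multigraph $Q$. We compute a vector $y(Q) \in P_Q$, sample a matching of $Q$ with marginals $y(Q)$, and return the corresponding edges of $A$. The resulting scheme is monotone if adding a copy to $Q$ never increases the $y$ value of an existing copy. To see this, use the same numbers of copies for the common edges of two inputs $A \subseteq A'$.

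When $A = R(x)$, the edges $e \in E$ have independent $\Poi(x_e)$ numbers of copies. For $N \sim \Poi(\lambda)$ and any nonnegative function $g$,
\begin{equation}
\label{eq:mecke}
\E[N g(N)] = \lambda \E[g(N+1)].
\end{equation}
Our $y$ will treat parallel copies equally, so $e$ is selected with probability $x_e \E[y_e(Q + e)]$. Here $Q + e$ is $Q$ with one extra copy of $e$, which we also call $e$. To prove that the scheme is $c$-balanced, it therefore suffices to show that for every $e$,
\begin{equation}
\label{eq:goal}
\E[y_e(Q + e)] \geq c.
\end{equation}

\paragraph*{Paying for Odd Sets.}
Let $d_u$ be the degree of $u$ in $Q$, counting copies. Suppose that each vertex $u$ has unit mass and offers $1/d_u$ to each incident copy, and that each copy takes the smaller of its two offers. This satisfies the degree constraints, which is enough in a bipartite graph. An odd set $S$ would also be satisfied if each of its vertices withheld $1/|S|$ of its mass. For this purpose, a copy only has to stay below the {\em average} of its two reduced offers. If the two degrees differ, the average starts out above the minimum, and a small reduction costs nothing.

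It remains to decide whose offers are reduced. An equal split is not good enough. A copy of $(u,v)$ with $x_{uv} \to 0$ gets only $\beta(b)$ before any reduction, and it can lie in a triangle with constant probability if $u$ and $v$ have large edges to a common neighbor. In general, however, a copy has a surplus proportional to $x_{uv}$, because its parallel copies correlate $d_u$ and $d_v$. We therefore split the cost so that the expected payment of a copy is also proportional to $x_{uv}$. The split is given by
\[
h(r) := \begin{cases} r/2 & \mbox{if } 0 < r \leq 1, \\ 1 - 1/(2r) & \mbox{if } r \geq 1, \end{cases}
\]
which satisfies $h(r) + h(1/r) = 1$.

\paragraph*{The Distribution Scheme.}
Cycles do not repeat vertices, and two parallel copies form a cycle of length $2$. Let $m_\ell$ be the smallest odd integer that is at least $\ell$. A cycle $C$ of $Q$ of length $\ell$ is {\em active} at one of its vertices $u$ if one of the following holds:
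\begin{itemize}
\item $\ell$ is odd;
\item $\ell \geq 4$ is even and $d_u \geq 3$;
\item $\ell = 2$ and both vertices of $C$ have a neighbor outside $C$.
\end{itemize}
The scheme has a parameter $L \in \{5, \infty\}$. Cycles of length at most $L$ are {\em short}, and the others are {\em long}. Let $C$ be active at $u$, and let $e = (u,v)$ and $f = (u,w)$ be its two copies at $u$. The {\em charge} of $C$ to $e$ at $u$ is
\[
c_u(e, C) := \begin{cases} h(x_{uv}/x_{uw}) / m_\ell & \mbox{if $C$ is short,} \\ 1/(2m_\ell) & \mbox{if $C$ is long.} \end{cases}
\]
In both cases $c_u(e,C) + c_u(f,C) = 1/m_\ell$.

For distinct copies $e, f$ at $u$, let $p_u(e,f)$ be the largest $c_u(e,C)$ over the cycles $C$ that contain $e$ and $f$ and are active at $u$. It is $0$ if there is no such cycle, and it is always at most $1/3$. The {\em offer} of $u$ to $e$ is $z_u(e) := 1$ if $d_u = 1$, and otherwise
\begin{equation}
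\label{eq:offer}
z_u(e) := \bigg( \frac{1}{d_u} - \frac{2}{d_u(d_u - 1)} \sum_{f} \min\big(p_u(e,f), \tfrac14\big) - \max_f \big(p_u(e,f) - \tfrac14\big)_+ \bigg)_+ ,
\end{equation}
where $f$ ranges over the other copies at $u$. Charges above $1/4$ come only from triangles, and they are treated separately to preserve monotonicity. Finally, for a copy $e = (u,v)$ we set
\begin{equation}
\label{eq:y}
y_e(Q) := \min \bigg( \frac{1}{d_u}, \ \frac{1}{d_v}, \ \frac{z_u(e) + z_v(e)}{2} \bigg).
\end{equation}

\begin{lem}
\label{lem:monotone}
Adding a copy to $Q$ does not increase $y_e$ for any existing copy $e$.
\end{lem}
\begin{proof}
It is enough to show that $z_u(e)$ does not increase. This is clear if $d_u = 1$, so let $d := d_u \geq 2$. Active cycles stay active and keep their charges. Hence neither the sum nor the maximum in~\eqref{eq:offer} decreases, and we are done unless the new copy is incident on $u$. In that case, let $\sigma \leq (d-1)/4$ be the old value of the sum. Then
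\[
\bigg( \frac1d - \frac{2\sigma}{d(d-1)} \bigg) - \bigg( \frac{1}{d+1} - \frac{2\sigma}{(d+1)d} \bigg) = \frac{d - 1 - 4\sigma}{(d-1)d(d+1)} \geq 0. \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:feasible}
For every $Q$, we have $y(Q) \in P_Q$.
\end{lem}
\begin{proof}
Nonnegativity and the degree constraints follow from~\eqref{eq:y}. By the theorem of Pulleyblank and Edmonds~\cite{PE74}, the odd set constraints are needed only for sets $S$ with $|S| \geq 3$ for which $Q[S]$ is $2$-vertex-connected and factor-critical. Such a graph is not bipartite. Fix such an $S$ and a vertex $u \in S$. Let $m := |S|$, and let $T$ be the set of copies at $u$ inside $S$. Then $|T| \geq 2$.

We claim that any two distinct $e, f \in T$ lie on a cycle of $Q[S]$ that is active at $u$.
\begin{itemize}
\item If $e$ and $f$ are parallel, they form a cycle of length $2$. It is active because $Q[S]$ is $2$-connected.
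\item If they are not parallel and $d_u \geq 3$, join their other endpoints by a path in $Q[S] - u$. The resulting cycle is active whatever its parity.
\item If $d_u = 2$, it suffices to find an odd cycle of $Q[S]$ through $u$. Take any odd cycle of $Q[S]$. If it misses $u$, there are two paths from $u$ to distinct vertices of the cycle that share only $u$ and meet the cycle only at their ends. One of the two arcs between these ends completes an odd cycle through $u$.
\end{itemize}
The length $\ell$ of the cycle is at most $m$, and $m$ is odd, so $m_\ell \leq m$. Hence
\begin{equation}
\label{eq:pair}
p_u(e,f) + p_u(f,e) \geq 1/m.
\end{equation}

Let $d := d_u \geq 2$. The maximum in~\eqref{eq:offer} is at least $2/d$ times the average of the same $d-1$ terms. Therefore
\[
z_u(e) \leq \frac1d - \frac{2}{d(d-1)} \sum_f p_u(e,f),
\]
where we also used that the right side is nonnegative. Summing over $T$ and applying~\eqref{eq:pair}, with $t := |T|$,
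\[
\sum_{e \in T} z_u(e) \leq \frac{t}{d} - \frac{t(t-1)}{d(d-1)m} \leq 1 - \frac1m.
\]
The last step holds because the middle expression increases with $t \in \{0, \dots, d\}$. By~\eqref{eq:y}, the total of $y$ inside $S$ is at most half of the total of these offers over all $u \in S$. This is at most $(m-1)/2$.
\end{proof}

The scheme runs in expected polynomial time. Computing $p_u(e,f)$ amounts to finding shortest paths of prescribed parity, after enumerating the first few edges when $L = 5$, and this reduces to weighted matching~\cite{GP81}. A point of $P_Q$ can be decomposed into matchings in polynomial time~\cite{GLS88}.

\section{The Scaled Matching Polytope}
\label{sec:scaled}
This section proves Theorem~\ref{thm:exact} using $L = \infty$. We state the estimates for $L = 5$ as well, since Section~\ref{sec:full} needs them.

Fix $e = (u,v)$. By Lemma~\ref{lem:monotone}, attaching new pendant edges to $u$ and $v$ can only decrease the left side of~\eqref{eq:goal}. So we may assume that the total of $x$ is exactly $b$ at both vertices. Let
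\[
s := x_{uv}, \qquad a := b - s.
\]
In $Q$, let $Z$ be the number of copies joining $u$ and $v$, and let $U$ and $W$ be the numbers of other copies at $u$ and at $v$. These variables are independent, with $Z \sim \Poi(s)$ and $U, W \sim \Poi(a)$. From now on, degrees, cycles and offers refer to $Q + e$. Thus $d_u = 1 + Z + U$ and $d_v = 1 + Z + W$.

We begin with the surplus of $e$.

\begin{lem}
\label{lem:surplus}
Let $g_b(t) := \ee^{-2b + t} \big( \frac12 + \frac{t + (b-t)^2}{6} \big)$. Then
\[
\E\bigg[ \frac{1}{\max(d_u, d_v)} \bigg] \geq \beta(b) + \int_0^s g_b(t) \, dt.
\]
\end{lem}
\begin{proof}
Let $\phi(i,j) := 1/(1 + \max(i,j))$. Let $H(t) := \E[\phi(X,Y)]$, where $(X,Y)$ has the law of $(Z + U, Z + W)$ when $s = t$. Then $H(0) = \beta(b)$, and $H(s)$ is the left side of the lemma. The derivative of $\E[g(N)]$ in the mean of a Poisson variable $N$ is $\E[g(N+1) - g(N)]$. Hence
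\[
H'(t) = \E\big[ \phi(X+1,Y+1) - \phi(X+1,Y) - \phi(X,Y+1) + \phi(X,Y) \big].
\]
The expression in brackets is $0$ if $X \neq Y$, and is $\frac{1}{(X+1)(X+2)}$ if $X = Y$. The events $X = Y = 0$ and $X = Y = 1$ have probabilities $\ee^{-2b+t}$ and $\ee^{-2b+t}(t + (b-t)^2)$, so $H'(t) \geq g_b(t)$.
\end{proof}

Next we express the loss of $e$ as a sum over cycles. For $i \geq 2$ and $j \geq 1$, let
\[
\gamma(i,j) := \frac{|i-j|}{2(i+j)}, \qquad
\psi(c; i, j) := \frac{\big( \min(c, \frac14) - \gamma(i,j) \big)_+}{i(i-1)} + \frac{(c - \frac14)_+}{2}.
\]
We use the same formula for $\gamma$ when $i = 1$. The function $\gamma$ measures the room between the average and the minimum:
\[
\frac12 \Big( \frac1i + \frac1j \Big) = \frac{1}{\max(i,j)} + \frac{\gamma(i,j)}{i} + \frac{\gamma(i,j)}{j}.
\]
Apply this with $(i,j) = (d_u, d_v)$. Spread the term $\gamma/d_u$ evenly over the other copies $f$ at $u$, if there are any, and do the same at $v$. Then~\eqref{eq:offer} and~\eqref{eq:y} give
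\[
y_e \geq \frac{1}{\max(d_u,d_v)} - \sum_{f \ni u, \, f \neq e} \psi\big(p_u(e,f); d_u, d_v\big) - \sum_{f \ni v, \, f \neq e} \psi\big(p_v(e,f); d_v, d_u\big).
\]
The function $\psi$ is nondecreasing in $c$ and vanishes at $c = 0$. A long cycle charges at most $1/14$. Therefore
\begin{equation}
\label{eq:loss}
y_e \geq \frac{1}{\max(d_u,d_v)} - \Short - \Long,
\end{equation}
where the two losses are defined as follows.
\begin{itemize}
\item $\Short$ is the sum of $\psi(c_u(e,C); d_u, d_v)$ over the short cycles $C \ni e$ that are active at $u$, plus the symmetric sum at $v$.
\item $\Long$ is the sum of $\psi(\frac{1}{14}; d_u, d_v)$ over the copies $f \neq e$ at $u$ that share a long cycle with $e$, plus the symmetric sum at $v$.
\end{itemize}

The main estimate says that the first loss is linear in $s$.

\begin{thm}
\label{thm:short}
We have $\E[\Short] \leq \theta \cdot s a \ee^{-a}$, where
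\[
\theta = 0.32 \ \mbox{ if } L = \infty \mbox{ and } b \leq 4/5, \qquad \theta = 0.285 \ \mbox{ if } L = 5 \mbox{ and } b \leq 1.
\]
\end{thm}
\begin{proof}
Let $I := 2 + Z + U$ and $J := 2 + Z + W$. These are the degrees of $u$ and $v$ after a whole cycle through $e$ is added to $Q$. Let $\mathcal{A}_\ell$ be the event that such an added cycle of length $\ell$ is active at $u$. It always holds for odd $\ell$, it is $\{ I \geq 3 \}$ for even $\ell \geq 4$, and it is $\{ U, W \geq 1 \}$ for $\ell = 2$. Define
\[
K_\ell := \E \bigg[ \mathbf{1}_{\mathcal{A}_\ell} \cdot \frac{(1 - m_\ell \gamma(I,J))_+^2}{I(I-1)} \bigg].
\]

\begin{lem}
\label{lem:cycle}
For every $\ell \geq 3$ and $\rho > 0$, and also for $\ell = 2$ and $\rho = 1$,
\[
\rho \cdot \E \bigg[ \mathbf{1}_{\mathcal{A}_\ell} \cdot \psi \Big( \frac{h(1/\rho)}{m_\ell}; I, J \Big) \bigg] \leq \frac{K_\ell}{2 m_\ell}.
\]
\end{lem}
\begin{proof}
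Write $m := m_\ell$ and $c := h(1/\rho)/m$. For every $\gamma \geq 0$,
\begin{equation}
\label{eq:pointwise}
\rho \, (c - \gamma)_+ \leq \frac{(1 - m\gamma)_+^2}{2m}.
\end{equation}
Indeed, for $\rho \leq 1$ the left side is $\rho (1 - m\gamma - \rho/2)_+ / m$, and the right side is the maximum of this expression over all $\rho \geq 0$. For $\rho \geq 1$ the left side is $(1 - 2m\gamma\rho)_+/(2m)$, and $(1 - 2m\gamma)_+ \leq (1 - m\gamma)_+^2$. This proves the lemma when $c \leq 1/4$.

If $c > 1/4$, then $\ell = 3$ and $\rho < 1/2$, so $c - \frac14 = (1 - 2\rho)/12$. The second term of $\psi$ adds $\rho(1 - 2\rho)/24$ to the left side of the lemma. We bound the first term by~\eqref{eq:pointwise}, except when $I = J = 2$. On that event it contributes $\rho/8$, while~\eqref{eq:pointwise} allows $1/12$. Since $\Pr[I = J = 2] \geq \ee^{-2} > 1/9$, it remains to observe that
\[
\frac19 \Big( \frac{1}{12} - \frac{\rho}{8} \Big) - \frac{\rho(1 - 2\rho)}{24} = \frac{(1 - 3\rho)^2}{108} \geq 0. \qedhere
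\]
\end{proof}

\paragraph*{Summing over cycles.}
For $\ell \geq 3$, a cycle through $e$ consists of $e$, a path $v = w_0, w_1, \dots, w_{\ell-2} = w$ that avoids $u$, and a copy of $(w,u)$. Fix the vertex sequence, and apply~\eqref{eq:mecke} to each of its $\ell - 1$ pairs other than $(u,v)$. The expected contribution at $u$ of the cycles with this vertex sequence is
\[
\bigg( \prod_{k=1}^{\ell-2} x_{w_{k-1} w_k} \bigg) \cdot x_{uw} \cdot \E \bigg[ \mathbf{1}_{\mathcal{A}_\ell} \cdot \psi\Big( \frac{h(s/x_{uw})}{m_\ell}; I, J \Big) \bigg]
\leq \bigg( \prod_{k=1}^{\ell-2} x_{w_{k-1} w_k} \bigg) \cdot \frac{s K_\ell}{2m_\ell},
\]
by Lemma~\ref{lem:cycle} with $\rho = x_{uw}/s$. Sequences with $x_{uw} = 0$ contribute nothing. The products add up to at most $a b^{\ell-3}$ over all paths. In the same way, cycles of length $2$ contribute at most $sK_2/6$. Adding the symmetric terms at $v$,
\[
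\E[\Short] \leq s \bigg( \frac{K_2}{3} + a \sum_{3 \leq \ell \leq L} \frac{b^{\ell-3} K_\ell}{m_\ell} \bigg).
\]
We have $K_\ell \leq K_4$ for even $\ell \geq 4$, and $K_\ell \leq K_5$ for odd $\ell \geq 5$. Moreover,
\[
\sum_{m \geq 5 \text{ odd}} \frac{(4/5)^{m-3}}{m} = \frac{\ln 3 - \frac45 - \frac13 (\frac45)^3}{(4/5)^3} = 0.2498\ldots < \frac14,
\]
and the corresponding sum for the even lengths $\ell = m - 1$ is $5/4$ times as large. Hence
\begin{equation}
\label{eq:four}
\E[\Short] \leq s \Big( \frac{K_2}{3} + a \Big( \frac{K_3}{3} + \omega_4 K_4 + \omega_5 K_5 \Big) \Big),
\end{equation}
where $(\omega_4, \omega_5) = (\frac{5}{16}, \frac14)$ in the first case of the theorem and $(\omega_4, \omega_5) = (\frac15, \frac15)$ in the second.

\paragraph*{Bounding the four expectations.}
We have $\Pr[Z = z, U = k, W = l] = \ee^{-2a-s} \frac{s^z a^{k+l}}{z! \, k! \, l!}$. The terms with $z = 0$ contribute $\ee^{-2a-s} S_\ell(a)$ to $K_\ell$, where
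\[
S_\ell(a) := \sum_{k, l} \frac{a^{k+l}}{(k+2)! \, l!} \Big( 1 - \frac{m_\ell |k-l|}{2(k+l+4)} \Big)_+^2 .
\]
The sum is over $k, l \geq 0$, restricted to $k, l \geq 1$ for $\ell = 2$ and to $k \geq 1$ for $\ell = 4$. The first coefficients, rounded up, are as follows.
\[
\begin{array}{c|ccccc}
 & 1 & a & a^2 & a^3 & a^4 \\ \hline
S_2 & 0 & 0 & 0.167 & 0.078 & 0.035 \\
S_3 & 0.5 & 0.327 & 0.240 & 0.089 & 0.037 \\
S_4 & 0 & 0.042 & 0.168 & 0.052 & 0.026 \\
S_5 & 0.5 & 0.167 & 0.175 & 0.052 & 0.026
\end{array}
\]
Since $a \leq 1$, the remaining terms of each series add up to at most
\begin{equation}
\label{eq:tail}
\sum_{k + l \geq 5} \frac{a^{k+l}}{(k+2)! \, l!} \leq a^5 \sum_{n \geq 5} \frac{2^{n+2}}{(n+2)!} \leq 0.034 \, a^5.
\end{equation}

For $z \geq 1$ we bound the numerator in $K_\ell$ by $1$ and use $I(I-1) \geq (k+2)(k+3)$. Since $\sum_{k \geq 0} \frac{1}{k!(k+2)(k+3)} = 3 - \ee < 0.282$,
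\begin{equation}
\label{eq:parallel}
\E \bigg[ \frac{\mathbf{1}_{Z \geq 1}}{I(I-1)} \bigg] \leq \ee^{-2a-s} (\ee^s - 1) \cdot 0.282 \, \ee^a.
\end{equation}
For $K_2$ only $k, l \geq 1$ occur. This improves~\eqref{eq:parallel} by a factor $a/2$, because $\ee^a - 1 \leq a \ee^a$ and $3 - \ee - \frac16 < 0.141$. Substituting into~\eqref{eq:four},
\[
\E[\Short] \leq s a \, \ee^{-2a-s} \big( F(a) + (\ee^s - 1) D(a) \big),
\]
where
\[
F(a) := \frac{S_2(a)}{3a} + \frac{S_3(a)}{3} + \omega_4 S_4(a) + \omega_5 S_5(a), \qquad
D(a) := 0.282 \Big( \frac12 + \omega_4 + \omega_5 \Big) \ee^a,
\]
and $S_2(a)/a$ is read as a power series.

The theorem follows once we show that $F(a)$ and $D(a)$ are at most $\theta \ee^a$ on $[0,1]$. For $D$ this is immediate. For $F$, the table and~\eqref{eq:tail} give
\begin{align*}
F(a) &\leq 0.292 + 0.220 a + 0.203 a^2 + 0.071 a^3 + 0.039 a^4 + 0.031 a^5 && \mbox{in the first case,} \\
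F(a) &\leq 0.267 + 0.207 a + 0.175 a^2 + 0.063 a^3 + 0.035 a^4 + 0.025 a^5 && \mbox{in the second case.}
\end{align*}
The partial sums of these coefficients are
\[
(0.292, 0.512, 0.715, 0.786, 0.825, 0.856) \quad \mbox{and} \quad (0.267, 0.474, 0.649, 0.712, 0.747, 0.772).
\]
In each case they are at most $\theta \cdot (1, 2, \frac52, \frac83, \frac{65}{24}, \frac{163}{60})$, which are the partial sums of the coefficients of $\theta \ee^a$. Since $1 \geq a \geq a^2 \geq \cdots \geq 0$, summation by parts gives $F(a) \leq \theta \ee^a$.
\end{proof}

It remains to compare the loss with the surplus.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $L = \infty$, so that $\Long = 0$. For $0 \leq t \leq b$ we have $t + (b-t)^2 \geq b^2 - t$, and hence
\[
g_b(t) \geq \ee^{-2b} (1 + t) \Big( \frac12 + \frac{b^2}{6} - \frac{t}{6} \Big) \geq \ee^{-2b} \Big( \frac12 + \frac{b^2}{6} \Big).
\]
Also $a \ee^{-a} \leq b \ee^{-b}$, since $a \leq b \leq 1$. By~\eqref{eq:loss}, Lemma~\ref{lem:surplus} and Theorem~\ref{thm:short},
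\[
\E[y_e(Q+e)] \geq \beta(b) + s \ee^{-2b} \Big( \frac12 + \frac{b^2}{6} - 0.32 \, b \ee^b \Big).
\]
For $b \leq 4/5$, the last factor is at least $\frac12 + \frac{b^2}{6} - 0.713 b$. This is decreasing on $[0, 4/5]$ and exceeds $0.03$ at $b = 4/5$. So~\eqref{eq:goal} holds with $c = \beta(b)$. The matching upper bound is due to~\cite{BZ22}, and is also derived in Section~\ref{sec:complete}.
\end{proof}

\section{The Full Matching Polytope}
\label{sec:full}
We now prove Theorem~\ref{thm:full}. The sum $\sum_\ell b^{\ell-3}/m_\ell$ diverges at $b = 1$, so the surplus cannot cover our bound for all cycles. We take $L = 5$, and bound the cost of long cycles by a constant.

\begin{lem}
\label{lem:long}
If $L = 5$ and $b \leq 1$, then $\E[\Long] \leq 0.03255 \, \ee^{-2}$.
\end{lem}
\begin{proof}
A long cycle through $e$ has length at least $6$. It contains copies $f = (u,w)$ and $f' = (v,w')$ with $u, v, w, w'$ distinct, and it implies both of the following events.
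\begin{itemize}
\item The vertex $w'$ is not isolated in $Q - \{u,v\}$.
\item A path with two edges starts at $w$ in $Q - \{u,v,w'\}$.
\end{itemize}
For fixed $w$ and $w'$, these two events and the triple $(Z,U,W)$ depend on disjoint sets of pairs, so they are independent.

The first event has probability at most $r := 1 - \ee^{-1}$. For the second, let $M$ be the set of non-isolated vertices of $Q - \{u,v,w,w'\}$. Each vertex belongs to $M$ with probability at most $r$. By Jensen's inequality, the second event has probability
\[
\E\Big[ 1 - \exp\Big( -\sum_{q \in M} x_{wq} \Big) \Big] \leq 1 - \ee^{-r}.
\]
The product of the two bounds is $r(1 - \ee^{-r}) < 0.297$.

Now take a union bound over $f'$, and apply~\eqref{eq:mecke} to $f$ and $f'$. Since $\sum_{w,w'} x_{uw} x_{vw'} \leq a^2$, the sums at $u$ and $v$ together satisfy
\[
\E[\Long] \leq 2 \cdot 0.297 \, a^2 \cdot \E\big[\psi(\tfrac{1}{14}; I, J)\big] = \frac{0.297 \, a^2}{7} \cdot \E \bigg[ \frac{(1 - 14\gamma(I,J))_+}{I(I-1)} \bigg],
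\]
where $I = 2 + Z + U$ and $J = 2 + Z + W$ as before.

If $Z = 0$, $U + W \leq 4$ and $U \neq W$, then $\gamma(I,J) \geq 1/14$. So by~\eqref{eq:tail}, the case $Z = 0$ contributes at most $\ee^{-2a-s} (\frac12 + \frac16 + \frac{1}{48} + 0.034) < 0.767 \, \ee^{-2a-s}$ to the last expectation. By~\eqref{eq:parallel}, the case $Z \geq 1$ contributes at most $0.767 \, \ee^{-2a-s}(\ee^s - 1)$. Hence
\[
\E[\Long] \leq \frac{0.297 \cdot 0.767}{7} \, a^2 \ee^{-2a} \leq 0.03255 \, \ee^{-2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
For fixed $t$, the function $g_b(t)$ is decreasing in $b \in [t,1]$. Thus
\[
g_b(t) \geq g_1(t) \geq \frac23 \ee^{-2} (1+t) \Big( 1 - \frac t4 + \frac{t^2}{4} \Big) \geq \ee^{-2} \Big( \frac23 + \frac t2 \Big).
\]
Since $a\ee^{-a} \leq \ee^{-1}$, Theorem~\ref{thm:short} gives $\E[\Short] \leq 0.775 \, \ee^{-2} s$. Combining these bounds with~\eqref{eq:loss} and Lemmas~\ref{lem:surplus} and~\ref{lem:long},
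\begin{align*}
\E[y_e(Q+e)] &\geq \beta(b) + \ee^{-2} \Big( \frac{s^2}{4} - \Big(0.775 - \frac23\Big) s - 0.03255 \Big) \\
&\geq \beta(b) - \ee^{-2} \Big( \Big(0.775 - \frac23\Big)^2 + 0.03255 \Big) \\
&\geq \beta(b) - 0.0443 \, \ee^{-2} \ \geq \ \beta(b) - 0.006.
\end{align*}
For $b = 1$ this is at least $0.4762 - 0.006 > 0.47$.
\end{proof}

\section{Complete Graphs}
\label{sec:complete}
Finally we prove Theorem~\ref{thm:separation}. The argument starts from the symmetrization that Bruggmann and Zenklusen~\cite{BZ22} applied to stars, and applies it to odd cycles as well. In $K_n$ the surplus of an edge is $O(1/n)$. At $b = 1$, each odd length $\ell$ costs $\Omega(\frac{1}{\ell n})$, and these costs add up to more than the surplus.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Let $G = K_n$ and $x_e = b/n$ for all $e$. Edmonds' constraints show that $x \in bP_G$. Let $\pi$ be a monotone $c$-balanced scheme for $x$. Relabel the vertices by a uniformly random permutation before applying $\pi$, and undo the relabeling afterwards. This preserves monotonicity and balance, so we may assume that $\pi$ is invariant under permutations of the vertices.

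If the input is a star with $d$ edges, invariance implies that each edge is selected with probability at most $1/d$. If the input is an odd cycle of length $\ell$, each edge is selected with probability at most $\frac12 - \frac{1}{2\ell}$. By monotonicity, these bounds remain true for the edges of any star or odd cycle contained in the input.

Fix $e = (u,v)$ and condition on $e \in R := R(x)$. Let $d_u$ and $d_v$ be the degrees in $R$. For even $k \geq 2$, let $\mathcal{B}_k$ be the event that $d_u = d_v = 2$ and the other neighbors of $u$ and $v$ are at distance exactly $k$ in $R - \{u,v\}$. These events are disjoint. On $\mathcal{B}_k$, the edge $e$ lies on an odd cycle of length $k + 3$. Therefore
\begin{equation}
\label{eq:upper}
c \leq \Gamma_n(b) := \E \bigg[ \frac{1}{\max(d_u,d_v)} \bigg] - \sum_{k \geq 2 \text{ even}} \frac{\Pr[\mathcal{B}_k]}{2(k+3)}.
\end{equation}
Hence $\kappa(b) \leq \Gamma_n(b)$ for every $n$.

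The variables $d_u - 1$ and $d_v - 1$ are independent with law $\Bino(n-2, b/n)$. By Le Cam's inequality, this law is within total variation distance $1/n$ of $\Poi(b(n-2)/n)$, and hence within $3/n$ of $\Poi(b)$. So the first term of~\eqref{eq:upper} is at most $\beta(b) + 6/n$. Letting $n \to \infty$ recovers $\kappa(b) \leq \beta(b)$.

Now let $b = 1$ and fix $k$. With probability $\ee^{-2} - o(1)$, we have $d_u = d_v = 2$ and the other neighbors $w, w'$ of $u, v$ are distinct. The graph $R - \{u,v\}$ is independent of the edges at $u$ and $v$, and has law $G_{n-2, 1/n}$. In this graph, the number of vertices at distance $k$ from $w$ converges in distribution to the size of generation $k$ of a branching process with $\Poi(1)$ offspring. That size has mean $1$, so by Fatou's lemma the expected number of such vertices is at least $1 - o(1)$. By symmetry, $w'$ is one of them with probability at least $(1 - o(1))/n$. Hence
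\[
\liminf_{n \to \infty} \ n \Pr[\mathcal{B}_k] \geq \ee^{-2}.
\]
It follows that for every fixed $k_0$,
\[
\limsup_{n \to \infty} \ n \big( \Gamma_n(1) - \beta(1) \big) \leq 6 - \frac{\ee^{-2}}{2} \sum_{\substack{2 \leq k \leq k_0 \\ k \text{ even}}} \frac{1}{k+3}.
\]
The right side is negative when $k_0$ is large, so $\Gamma_n(1) < \beta(1)$ for some $n$. For this $n$, both $\Gamma_n$ and $\beta$ are continuous in $b$. Thus $\kappa(b) \leq \Gamma_n(b) < \beta(b)$ on some interval $[b_1, 1]$ with $b_1 < 1$.
\end{proof}

\end{document}
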